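\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\from}{\colon}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\toparr}{\mathbf{Top}^{\mathbf{2}}}
\newcommand{\cellcx}{\mathbf{CellCx}}
\newcommand{\cell}{\mathbf{Cell}}
\newcommand{\lmap}{\mathbf{L}\textbf{-}\mathbf{Map}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof that Coalgebras are Cell Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The sphere inclusions generate an algebraic weak factorisation system on $\Top$.
Athorne proved, as Garner had conjectured, that its category of coalgebras is
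equivalent to a category of relative cell complexes. We give a short, direct
proof. Cell structures and algebra structures can both be recorded by marking a
set of discs in a space, and a square from a cell complex to an algebra has
exactly one diagonal which respects the markings. This turns cell structures into
coalgebra structures. In the other direction, the coassociativity law, evaluated
at a single point, shows that every coalgebra is a subcomplex of a cofree one.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simpler proof of a theorem of Athorne
\cite{Athorne}, which answered a conjecture of Garner. It concerns the algebraic
weak factorisation system, or awfs, that the sphere inclusions
$S^{n-1}\to D^n$ generate on $\Top$. The theorem says that the \emph{left maps} of
this awfs (the coalgebras for its comonad) form a category equivalent to that of
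relative cell complexes with specified cells. In particular, a map which carries
a left map structure is a relative cell complex, and not just a retract of one.

Algebraic weak factorisation systems are due to Grandis and Tholen
\cite{GrandisTholen}. Garner \cite{Understanding} showed how to generate one from
a set of maps, and identified its \emph{right maps} (the algebras for its monad)
as the maps equipped with chosen lifts against the generators. Riehl
\cite{AlgModel} built a theory of model categories on this foundation, and Bourke
and Garner \cite{BourkeGarner} give a general account. The left maps are the
harder side to describe.

Athorne's proof builds a second awfs out of cell complexes. It develops colimits,
equalisers and composition of cell complexes, applies Beck's theorem, and verifies
the axioms for a monad and a distributive law. It then proves associativity and
stacking laws for left maps, in order to show that the new awfs has the same
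universal property as Garner's. Athorne's thesis \cite{Thesis} extends the result
to other categories, under hypotheses involving a nerve functor. More recently,
Cavallo and Sattler \cite{CavalloSattler} have proved saturation principles for
left maps in great generality; as they point out, these do not characterise the
category of coalgebras.

The proof below stays inside Garner's awfs and needs none of the steps just
listed. Apart from the axioms of an awfs, the only result it quotes is Garner's
description of the right maps. We obtain the full equivalence of categories, for
arbitrary spaces. The normal form for transfinite cell complexes and the
compatibility with composition, which Athorne needs along the way, come out as
consequences.

\paragraph{The approach.}
We describe a cell complex by its set of characteristic maps, and forget the order
in which the cells were attached. A right map is described in the same way, by its
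set of chosen lifts (Section~\ref{sec:marked}). With both structures reduced to
sets of `marked' discs, a cell complex has \emph{unique} marked lifts against a
right map (Section~\ref{sec:cellcx}). In the factorisation
$A\to Mf\to B$ of a map $f$, a single marking of $Mf$ makes the first factor a
cell complex and the second a right map (Section~\ref{sec:factorisation}).

The theorem is proved in Section~\ref{sec:result}. A cell structure on $f$ gives a
unique marked lift $\alpha\from B\to Mf$, and uniqueness supplies the
coassociativity law. Conversely, a left map structure $\alpha$ embeds $B$ in $Mf$,
and coassociativity says that two marked maps out of $Mf$ agree on $\alpha(B)$.
Two cells which share an interior point are equal, and it follows at once that
$\alpha(B)$ is a subcomplex.

\paragraph{Acknowledgements.}
Several ingredients are borrowed. The construction of $Mf$ by attaching each cell
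only once comes from Garner \cite{Understanding}, and is the right adjoint $K$ of
\cite{Athorne}. Recognising it by its universal property as an algebra follows
\cite[Proposition~2.6]{Homo}, and our Lemma~\ref{lem:marked} is a variant of
\cite[Proposition~2.8]{Homo}. Distinguished fillers are used in a similar spirit by
Nikolaus \cite{Nikolaus}. Proposition~\ref{prop:subcomplex} is a pointwise form of
the equaliser argument behind Beck's theorem, which Athorne applies to his own
comonad; he also remarks, without carrying it out, that his comonad could be
compared with Garner's directly. The topology in Lemma~\ref{lem:topology} is
classical; compare \cite[Appendix]{Hatcher}.

\section{Background}\label{sec:background}

We keep to the notation of \cite{Athorne}. A morphism $(a,b)\from f\to g$ of the
arrow category $\toparr$ is a \emph{square}, with $bf=ga$, and a \emph{diagonal}
of it is a map $d$ with $df=a$ and $gd=b$. Let $\cat{J}$ be the set of inclusions
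$j_n\from S^{n-1}\to D^n$ for $n\geq0$, where $S^{-1}=\emptyset$. A \emph{lifting
problem} against $g$ is a square $j_n\to g$, and its diagonals are its
\emph{solutions}.

An awfs $(\mathbb{L},\mathbb{R})$ factorises each map $f\from A\to B$ as
\[A\xrightarrow{\;Lf\;}Mf\xrightarrow{\;Rf\;}B.\]
Here $M$ is a functor, and for each square $(a,b)\from f\to g$ we have
\begin{equation}\label{eq:natural}
M(a,b)\circ Lf=Lg\circ a,\qquad Rg\circ M(a,b)=b\circ Rf.
\end{equation}
The functor $L$ is a comonad on $\toparr$, with counit $(1,Rf)$ and
comultiplication $(1,\delta_f)$, where $\delta_f\from Mf\to MLf$. In particular,
\begin{equation}\label{eq:delta}
\delta_f\circ Lf=LLf,\qquad RLf\circ\delta_f=1.
\end{equation}
The functor $R$ is a monad, with unit $(Lf,1)$ and multiplication $(\mu_f,1)$,
where $\mu_f\from MRf\to Mf$. The two are related by the distributivity axiom,
which says of the square $(\delta_f,\mu_f)\from LRf\to RLf$ that
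\begin{equation}\label{eq:dist}
\delta_f\circ\mu_f=\mu_{Lf}\circ M(\delta_f,\mu_f)\circ\delta_{Rf}.
\end{equation}

A \emph{left map} is a coalgebra for $\mathbb{L}$. Explicitly, it is a map
$f\from A\to B$ together with a map $\alpha\from B\to Mf$ such that
\begin{equation}\label{eq:coalg}
\alpha\circ f=Lf,\qquad Rf\circ\alpha=1,\qquad
\delta_f\circ\alpha=M(1,\alpha)\circ\alpha.
\end{equation}
Left maps form a category $\lmap$, in which a morphism $(f,\alpha)\to(g,\beta)$ is
a square $(a,b)\from f\to g$ with $\beta\circ b=M(a,b)\circ\alpha$. A \emph{right
map} is an algebra for $\mathbb{R}$; it consists of a map $g\from X\to Y$ and a
structure map $p\from Mg\to X$.

From now on $(\mathbb{L},\mathbb{R})$ is the awfs that Garner's small object
argument produces from $\cat{J}$. We will use only the following property of it,
which Garner calls being \emph{algebraically free} on $\cat{J}$.

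\begin{thm}[{\cite[Definition~3.9 and Theorem~4.4]{Understanding}}]\label{thm:garner}
There are left map structures $\alpha_n$ on the maps $j_n$ with the following
property. Given a right map $(g,p)$, choose the solution
\[p\circ M(u,v)\circ\alpha_n\]
for each lifting problem $(u,v)\from j_n\to g$. This defines an isomorphism over
$\toparr$ from the category of right maps to the category whose objects are maps
with a chosen solution for each lifting problem, and whose morphisms are squares
preserving the chosen solutions.
\end{thm}

\section{Marked discs}\label{sec:marked}

\begin{defn}
A \emph{disc} in a space $X$ is a continuous map $D^n\to X$, for some $n\geq0$. A
\emph{marking} of $X$ is a set of discs in $X$, which are then called
\emph{marked}. A continuous map between spaces with markings is \emph{marked} if
composition with it takes marked discs to marked discs.
\end{defn}

Given a right map $g\from X\to Y$, we mark the chosen solutions. Every disc $x$ in
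$X$ solves precisely one lifting problem against $g$, namely
$(x|_{S^{n-1}},gx)$. So Theorem~\ref{thm:garner} can be read as follows.
\begin{itemize}
\item A right map structure on $g\from X\to Y$ is a marking of $X$ for which every
lifting problem against $g$ has exactly one marked solution.
\item A square $(h,k)$ between right maps is a morphism of right maps if and only
if $h$ is marked.
\end{itemize}
The space $Mf$ will always carry the marking that comes from the free right map
$(Rf,\mu_f)$.

\begin{lem}\label{lem:marked}
The maps $M(a,b)$, $\mu_f$ and $\delta_f$ are all marked.
\end{lem}
\begin{proof}
The first two are the domain parts of $R(a,b)$ and $(\mu_f,1)$, which are
morphisms of free algebras. For the third, take a marked disc in $Mf$. It has the
form $e=\mu_f\circ w$, where $w=M(u,v)\circ\alpha_n$ for some
$(u,v)\from j_n\to Rf$. The square $(u,w)=L(u,v)\circ(1,\alpha_n)$ is a composite
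of coalgebra morphisms from $(j_n,\alpha_n)$ to $(LRf,\delta_{Rf})$, so
$\delta_{Rf}\circ w=M(u,w)\circ\alpha_n$. Now \eqref{eq:dist} gives
\[\delta_f\circ e
=\mu_{Lf}\circ M(\delta_f,\mu_f)\circ M(u,w)\circ\alpha_n
=\mu_{Lf}\circ M(\delta_fu,e)\circ\alpha_n,\]
and this is the marked solution of $(\delta_fu,e)\from j_n\to RLf$.
\end{proof}

\section{Cell complexes}\label{sec:cellcx}

\begin{defn}
A \emph{presentation} of $f\from A\to B$ expresses it as a transfinite composite
\[A=B_0\to B_1\to\cdots\to B_\lambda=B,\]
with colimits at limit ordinals, in which each $B_k\to B_{k+1}$ is a specified
pushout of a coproduct of maps in $\cat{J}$. Each summand gives a disc
$c\from D^n\to B$, called a \emph{cell} in \emph{stratum} $k$. Its
\emph{boundary} is $c(S^{n-1})$ and its \emph{interior} is
$c(D^n\setminus S^{n-1})$.
\end{defn}

Presentations can be pushed out, summed and concatenated. So the maps which have a
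presentation form the class $\cat{J}$-cell of \emph{relative cell complexes}, the
closure of $\cat{J}$ under pushouts, coproducts and transfinite composites.

Colimits of spaces are computed on underlying sets. We may therefore regard each
$B_k$ as a subset of $B$. Each cell is injective on $D^n\setminus S^{n-1}$, and
\begin{equation}\label{eq:partition}
\text{$B$ is the disjoint union of $A$ and the interiors of the cells.}
\end{equation}
In particular, two cells whose interiors meet are the same cell. Interiors are
never empty, so different summands give different discs.

\begin{defn}
A \emph{cell structure} on $f\from A\to B$ is a marking of $B$ which is the set of
cells of some presentation of $f$. The category $\cell$ has as objects the maps
with a cell structure, and as morphisms the squares $(a,b)$ in which $b$ is marked.
\end{defn}

\begin{lem}[Unique Lifting Lemma]\label{lem:lifting}
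If $f$ has a cell structure and $g$ is a right map, then every square
$(a,b)\from f\to g$ has exactly one marked diagonal.
\end{lem}
\begin{proof}
Choose a presentation and construct the diagonal $d$ on each $B_k$ in turn. On
$B_0$ it must be $a$. If $d$ is known on $B_k$ and $c$ is a cell in stratum $k$,
then $dc$ must be the marked solution of the lifting problem
$(d\circ c|_{S^{n-1}},bc)$. By the pushout property, these solutions extend $d$
uniquely to $B_{k+1}$, and we still have $gd=b$ there. At limit ordinals, pass to
the colimit.
\end{proof}

We need two standard topological facts about a presented map $A\to B$. Call
$Y\subseteq B$ a \emph{subcomplex} if it contains $A$ and contains the image of
every cell whose interior it meets. Those cells are the \emph{cells of $Y$}.

\begin{lem}\label{lem:topology}
\textup{(a)} Each $B_k$ is a subspace of $B$. If $Y$ is a subcomplex, the subspaces
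$Y\cap B_k$ present $A\to Y$, using the cells of $Y$ in their original strata.

\textup{(b)} A compact subset of $B$ meets the interiors of only finitely many
cells.
\end{lem}
\begin{proof}
Both parts use the following test. Suppose that $C\subseteq B$ meets $A$ in a
closed subset of $A$, and that for each cell $c$ the set $c^{-1}(C)$ is closed
provided its intersection with $S^{n-1}$ is closed. Then $C$ is closed, since
induction on $k$ shows that $C\cap B_k$ is closed in the colimit topology of $B_k$.

For (a), let $C\subseteq Y$ have closed preimage in $A$ and under every cell of
$Y$. For any other cell we have $c^{-1}(C)\subseteq S^{n-1}$, so $C$ passes the
test. Hence the subspace topology on $Y$ is the final topology for $A$ and the
cells of $Y$. The same holds for each $Y\cap B_k$, which is also a subcomplex.
Together with \eqref{eq:partition}, this says that these subspaces are the required
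pushouts and colimits. The case $Y=B$ gives the first assertion.

For (b), choose one point of the compact set from each interior that it meets.
Every set of chosen points passes the test, since it misses $A$ and has at most one
point in each interior. So the chosen points form a closed discrete subset of a
compact set, and are finite in number.
\end{proof}

Athorne's cell complexes are presentations in a normal form. We recall his
definition in our terms.

\begin{defn}
A presentation is \emph{proper} if $\lambda=\omega$ and no cell in stratum $k+1$
has its boundary contained in $B_k$. The objects of $\cellcx$ are maps with a
proper presentation $(B_k,S_k)$, where $S_k$ is the set of cells in stratum $k$. A
morphism $(B_k,S_k)\to(C_k,T_k)$ consists of continuous maps $b_k\from B_k\to C_k$
and dimension preserving functions $p_k\from S_k\to T_k$, such that $b_k$ carries
the attaching map of each $c\in S_k$ to that of $p_k(c)$, and $b_{k+1}$ is the
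induced map of pushouts. Its underlying square is $(b_0,b)$, where $b$ is the
colimit of the $b_k$.
\end{defn}

\begin{prop}\label{prop:ff}
Taking the set of all cells defines a full and faithful functor $\cellcx\to\cell$
over $\toparr$.
\end{prop}
\begin{proof}
For a morphism of $\cellcx$ we have $bc=p_k(c)$. So $b$ is marked, and it
determines every $b_k$ and $p_k$.

Conversely, let $(a,b)$ be a square with $b$ marked. Then $b$ maps $B_0$ into
$C_0$, and maps the interior of each cell $c$ onto that of $bc$. Hence
$b^{-1}(C_0)=B_0$ by \eqref{eq:partition}. Suppose that $b^{-1}(C_k)=B_k$. By
properness, $c$ is in a stratum $\leq k$ if and only if its boundary lies in $B_k$,
and likewise for $bc$ and $C_k$. So $c$ is in a stratum $\leq k$ if and only if
$bc$ is, and therefore $b^{-1}(C_{k+1})=B_{k+1}$. By induction, $b$ preserves strata
and restricts to maps $b_k\from B_k\to C_k$. With $p_k(c)=bc$, these form the
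required morphism.
\end{proof}

\section{The factorisation}\label{sec:factorisation}

The two uses of markings meet in the space $Mf$.

\begin{prop}\label{prop:free}
For every $f\from A\to B$, the marking of $Mf$ is a cell structure on $Lf$, and it
has a proper presentation.
\end{prop}
\begin{proof}
We construct maps $r_k\from E_k\to B$, beginning with $E_0=A$ and $r_0=f$. To form
$E_{k+1}$, consider the lifting problems $(u,v)\from j_n\to r_k$ for which $u$ does
not land in $E_{k-1}$; when $k=0$, consider all lifting problems. For each of them,
attach a cell to $E_k$ along $u$ and extend $r_k$ over it by $v$. In the colimit we
obtain a factorisation
\[A\xrightarrow{\;\ell\;}E\xrightarrow{\;r\;}B\]
of $f$, with a proper presentation of $\ell$. Mark $E$ by its cells.

If $(u,v)$ is a lifting problem against $r$, then by Lemma~\ref{lem:topology} the
map $u$ factors continuously through a least $E_k$. One cell was attached for this
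problem at stage $k$, and none at any other stage. So the problem has exactly one
marked solution, and $r$ is a right map.

Now let $g$ be a right map and $(a,b)\from f\to g$ a square. A morphism of right
maps $r\to g$ whose composite with $(\ell,1)\from f\to r$ is $(a,b)$ is a square
$(d,b)$ with $d$ marked and $d\ell=a$. That is, $d$ is a marked diagonal of
$(a,br)\from\ell\to g$, and by Lemma~\ref{lem:lifting} there is exactly one. Thus
$r$, like $Rf$, is the free right map on $f$. The resulting isomorphism is a
homeomorphism $E\cong Mf$ which identifies $\ell$ with $Lf$ and identifies the two
markings.
\end{proof}

\section{The main result}\label{sec:result}

Fix $f\from A\to B$. We give a construction in each direction, and then check that
they are mutually inverse.

\begin{prop}\label{prop:coalgebra}
Let $S$ be a cell structure on $f$, and let $\alpha_S\from B\to Mf$ be the marked
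diagonal of $(Lf,1)\from f\to Rf$. Then $\alpha_S$ is a left map structure.
\end{prop}
\begin{proof}
Write $\alpha=\alpha_S$. The first two equations of \eqref{eq:coalg} say that
$\alpha$ is a diagonal. By \eqref{eq:natural} and \eqref{eq:delta}, both
$\delta_f\circ\alpha$ and $M(1,\alpha)\circ\alpha$ are diagonals of
$(LLf,\alpha)\from f\to RLf$. They are marked by Lemma~\ref{lem:marked}, so they
are equal by Lemma~\ref{lem:lifting}.
\end{proof}

\begin{prop}\label{prop:subcomplex}
Let $\alpha$ be a left map structure on $f$, and let $S_\alpha$ be the set of discs
$c$ in $B$ such that $\alpha c$ is marked in $Mf$. Then $S_\alpha$ is a cell
structure on $f$, and it has a proper presentation.
\end{prop}
\begin{proof}
We show that $\alpha(B)$ is a subcomplex of $Mf$, presented as in
Proposition~\ref{prop:free}. It contains $A$ because $\alpha f=Lf$. Let $e$ be a
cell of $Mf$, and suppose that $e(t)\in\alpha(B)$ for some
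$t\in D^n\setminus S^{n-1}$. The discs
\[\delta_f\circ e\qquad\text{and}\qquad M(1,\alpha)\circ e\]
are marked by Lemma~\ref{lem:marked}, so they are cells of $MLf$ by
Proposition~\ref{prop:free}. They agree at $t$, because
$\delta_f\circ\alpha=M(1,\alpha)\circ\alpha$. Hence they are the same cell, by
\eqref{eq:partition}. Composing with $RLf$, and using \eqref{eq:natural} and
\eqref{eq:delta}, we get
\[e=\alpha\circ Rf\circ e.\]
So the whole image of $e$ lies in $\alpha(B)$, as required.

Lemma~\ref{lem:topology} now presents $A\to\alpha(B)$. The presentation is proper,
since the cells keep their strata and their boundaries. Finally, $Rf\circ\alpha=1$,
so $\alpha$ is a homeomorphism of $B$ onto $\alpha(B)$ under $A$. It identifies
$S_\alpha$ with the set of cells of $\alpha(B)$.
\end{proof}

\begin{thm}\label{thm:main}
There are functors over $\toparr$
\[\cellcx\xrightarrow{\;\simeq\;}\cell\xrightarrow{\;\cong\;}\lmap,\]
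of which the first is an equivalence and the second an isomorphism. In particular,
a continuous map has a left map structure if and only if it is in
$\cat{J}$-$\mathrm{cell}$.
\end{thm}
\begin{proof}
A left map structure $\alpha$ is marked with respect to $S_\alpha$, by definition,
so it is the structure that Proposition~\ref{prop:coalgebra} assigns to $S_\alpha$.
If $S$ is a cell structure and $\alpha=\alpha_S$, then $S\subseteq S_\alpha$. Both
are cell structures on $f$, so $S=S_\alpha$ by \eqref{eq:partition}. The two
constructions are therefore mutually inverse.

Next let $(f,\alpha)$ and $(g,\beta)$ be left maps, with their cell structures
$S_\alpha$ and $S_\beta$, and let $(a,b)\from f\to g$ be a square. Both
$M(a,b)\circ\alpha$ and $\beta\circ b$ are diagonals of
$(Lg\circ a,b)\from f\to Rg$, and the first is marked. By
Lemma~\ref{lem:lifting}, they are equal if and only if $\beta\circ b$ is marked. By
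the definition of $S_\beta$, this happens if and only if $b$ is marked. So the
morphisms correspond too, and $\cell\cong\lmap$.

The functor $\cellcx\to\cell$ is full and faithful by Proposition~\ref{prop:ff}.
Every cell structure is of the form $S_\alpha$, and so has a proper presentation by
Proposition~\ref{prop:subcomplex}. Hence the functor is essentially surjective. The
last statement follows because $\cat{J}$-cell is the class of maps which have a
cell structure.
\end{proof}

\begin{rem}
The proof shows that any presentation, of any ordinal length, can be replaced by a
proper one with the same cells. It also follows from the theorem that the forgetful
functor $\cellcx\to\toparr$ is comonadic, with comonad $\mathbb{L}$.
\end{rem}

\section{Further thoughts}\label{sec:final}

Left maps can be composed and pushed forward, and the correspondence respects both
operations. Suppose that $(f,\alpha)$ and $(g,\beta)$ are composable. Concatenating
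presentations gives the cell structure $gS_\alpha\cup S_\beta$ on $gf$. The
composite left map structure of \cite{AlgModel} is
\[\gamma=\mu_{gf}\circ M(M(1,g)\circ\alpha,1)\circ\beta,\]
and it satisfies $\gamma\circ g=M(1,g)\circ\alpha$. Lemma~\ref{lem:marked}, applied
to these two formulas, shows that $\gamma$ takes both $S_\beta$ and $gS_\alpha$ to
marked discs. So $\gamma$ corresponds to $gS_\alpha\cup S_\beta$.

Similarly, if $(a,b)\from f\to f'$ is a pushout square, then $bS_\alpha$ is a cell
structure on $f'$ for which $b$ is marked. By Theorem~\ref{thm:main}, the
corresponding left map structure $\alpha'$ satisfies $\alpha'f'=Lf'$ and
$\alpha'b=M(a,b)\circ\alpha$. These are the equations that define the pushforward
of $\alpha$.

Finally, very little was used about spheres and discs. Theorem~\ref{thm:garner}
holds for any set of maps in $\Top$. Lemma~\ref{lem:topology} and its application
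need each generator to be a closed embedding of compact Hausdorff spaces, and the
argument that a cell is determined by its interior needs each generator to be
non-surjective. For any set of generators with these properties the proof goes
through unchanged, provided each `disc' is labelled by its generator. This
includes the inclusions $D^n\times\{0\}\to D^n\times[0,1]$, so the same description
holds for the left maps of the other awfs in the standard algebraic model structure
on $\Top$.

\end{document}
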